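\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\vd}{{\mathbf d}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\vr}{{\mathbf r}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
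\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Over-restricted Exponentials]{Over-restricted Exponentials:\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Rumynin and Westaway on over-restricted representations
describes the algebraic group generated by the exponentials of $p$-nilpotent elements.
We show that four of its six assertions are false in every odd characteristic.
We prove the other two, and corrected forms of these four, by a short
argument with conjugation of matrices.
The applications to integration of modules remain valid.
\end{abstract}

\maketitle

Over the complex numbers, a Lie algebra generated by nilpotent matrices is
the Lie algebra of the group generated by their exponentials.
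In characteristic $p$ a matrix $\vx$ with $\vx^p=0$ still has an exponential
$$
e^{\vx}=\sum_{k=0}^{p-1}\frac{\vx^k}{k!}.
$$
Nori proved that the correspondence persists for Lie algebras spanned by nilpotent matrices,
provided that $p$ is large compared with the size of the matrices
\cite[Theorem A]{No} (cf.\ \cite{La}).

Rumynin and Westaway \cite{RW} bound the order of nilpotency rather than the size.
Let $\fg$ be a restricted Lie algebra, $N_p(\fg)=\{\vx\in\fg \mid \vx^{[p]}=0\}$,
and $\fg_0$ the Lie subalgebra generated by $N_p(\fg)$.
They call a restricted representation $(V,\theta)$ {\em over-restricted} if
$$
\theta(\vx)^m=0 \ \mbox{ for all } \vx\in N_p(\fg), \qquad \mbox{where } m=\lfloor (p+1)/2\rfloor .
$$
A Kac-Moody version of this notion appears in \cite{Ru}.
The operators $e^{\theta(\vx)}$ and $e^{\ad(\vx)}$, $\vx\in N_p(\fg)$, generate groups
$G_V\leq\GL(V)$ and $G_\fg\leq\GL(\fg)$ respectively.
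For a faithful over-restricted representation over an algebraically closed field,
with $\fg$ and $V$ finite-dimensional, \cite[Theorem 4]{RW} makes six assertions.\footnote{All
statements and numbers quoted from \cite{RW} refer to the arXiv version.}
\begin{enumerate}
\item[(R1)] The rule $e^{\theta(\vx)}\mapsto e^{\ad(\vx)}$ defines a morphism of algebraic groups $\phi:G_V\to G_\fg$.
\item[(R2)] The subalgebra $\fg_0$ is restricted, and $\Lie(G_V)\cong\theta(\fg_0)$.
\item[(R3)] The inclusion $\eta:G_V\to\GL(V)$ differentiates to $\theta|_{\fg_0}$.
\item[(R4)] The map $\vd_1\phi$ is onto and has kernel $\fg_0\cap Z(\fg)$.
\item[(R5)] The group scheme $\ker\phi$ is central in $G_V$ and lies in $\Aut_\fg(V)$.
\item[(R6)] The kernel of $\phi$ is discrete whenever $Z(\fg)=0$.
\end{enumerate}
The proof there rests on a criterion for generic smoothness of polynomial maps,
derived from a theorem of Kimura and Niitsuma \cite{KiNi}.

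{\em We do not prove this theorem at full strength, because it is false as stated.}
Assertions (R2), (R3), (R4) and (R6) fail for every odd $p$, and the smoothness criterion fails too.
We know of no earlier correction.
What remains true has a much simpler proof.

The paper is organised as follows.
Section~\ref{s1} contains the corrected statement, Theorem~\ref{main}.
It gives (R1) and (R5) in full, unconditional substitutes for (R2)--(R4),
and hypotheses under which all six assertions hold.
The starting point is the conjugation formula of \cite[Proposition 2]{RW}, which we reprove.
If one {\em defines} $\phi$ by conjugation, it is visibly a morphism,
and no study of inseparable maps is needed.

In Section~\ref{s2} we treat Lie algebras of simply-connected semisimple groups.
Here the equality $\Lie(G_V)=\theta(\fg_0)$ does hold,
and we recover the integration result \cite[Corollary 7]{RW} without its assumption on the centre.

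Section~\ref{s3} constructs the counterexamples, which are stated in Theorem~\ref{counter}.
It does not depend on Section~\ref{s2}.
We summarise in Section~\ref{s4}.
The appendix, Section~\ref{s5}, locates the error in the original argument.

\section{Over-restricted Representations}\label{s1}
Throughout, $\bK$ is an algebraically closed field of characteristic $p>0$,
and $(V,\theta)$ is a faithful over-restricted finite-dimensional representation of $\fg$.
We identify $\fg$ with $\theta(\fg)\subseteq\gl(V)$, so that $\vx^{[p]}=\vx^p$.
A group generated by closed connected subgroups of $\GL(V)$ is closed and connected \cite[I.2.2]{Bor}.
This applies to $G_V$, which is generated by the one-parameter subgroups $t\mapsto e^{t\vx}$,
and likewise to $G_\fg$. Both carry the reduced structure. We write
$$
\fl=\Lie(G_V)\subseteq\gl(V).
$$

\begin{lemma}\label{conj}
(cf.\ \cite[Proposition 2]{RW}) If $\vx\in N_p(\fg)$ and $\vy\in\gl(V)$, then
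$$
e^{\vx}\,\vy\, e^{-\vx}=\sum_{k=0}^{p-1}\frac{1}{k!}\ad(\vx)^k(\vy).
$$
\end{lemma}
\begin{proof}
Left and right multiplication by $\vx$ are commuting operators $L$, $R$ with $L^m=R^m=0$.
As $2m-2<p$, we have $L^iR^j=0$ whenever $i+j\geq p$.
The binomial formula now gives $e^Le^{-R}=e^{L-R}$.
\end{proof}

The parts of the theorem are numbered to match (R1)--(R6).

\begin{theorem}\label{main}
The following hold.
\begin{enumerate}
\item The group $G_V$ normalises $\fg$. Conjugation is a surjective morphism of algebraic groups
$\phi:G_V\to G_\fg$ with $\phi(e^{\vx})=e^{\ad(\vx)}$ for $\vx\in N_p(\fg)$.
\item The subalgebra $\fg_0$ is restricted and is the linear span of $N_p(\fg)$.
It is a $G_V$-submodule of $\fl$, and $G_V$ acts trivially on $\fl/\fg_0$.
In particular, $[\fl,\fl]\subseteq\fg_0\subseteq\fl$.
\item The differential $\vd_1\eta$ agrees with $\theta$ on $\fg_0$.
\item We have $\vd_1\phi(\vy)=\ad(\vy)|_\fg$ for $\vy\in\fl$.
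Thus $\ker\vd_1\phi$ is the centraliser of $\fg$ in $\fl$, and it meets $\fg_0$ in $\fz=\fg_0\cap Z(\fg)$.
\item The group scheme $\ker\phi$ equals $G_V\cap\Aut_\fg(V)$ and is central in $G_V$.
\item Suppose that $\fl=\fg_0$, which is automatic if $\fl$ is perfect.
If $\fz\subseteq N_p(\fg)$, then $\vd_1\phi$ is surjective.
If $Z(\fg)=0$, then moreover $\ker\phi$ is finite and \'etale, so that all of {\rm (R1)--(R6)} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{conj}, each generator $e^\vx$ normalises $\fg$ and acts on it as $e^{\ad(\vx)}$.
So $\fg$ is a submodule of the rational $G_V$-module $\gl(V)$,
and the resulting morphism $G_V\to\GL(\fg)$ has image $G_\fg$.

(2) Let $\fg_1$ be the span of $N_p(\fg)$.
It lies in $\fl$, since $\vx$ is tangent to the curve $e^{t\vx}$.
Conjugation by $G_V$ preserves $\fg$ and commutes with $p$-th powers, so it preserves $\fg_1$.
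Differentiating, we get $[\fl,\fg_1]\subseteq\fg_1$.
Hence $\fg_1$ is a Lie subalgebra, that is, $\fg_1=\fg_0$.
By Jacobson's formula, a Lie subalgebra spanned by matrices with zero $p$-th power
is closed under $p$-th powers.

For $\vx\in N_p(\fg)$ and $\vy\in\fl$ we have just seen that $[\vx,\vy]\in\fg_0$.
Lemma~\ref{conj} then gives $e^\vx\vy e^{-\vx}\in\vy+\fg_0$.
So $G_V$ acts trivially on $\fl/\fg_0$, and therefore so does $\fl$.

(3), (4) The differential of the inclusion is the inclusion, and the differential of conjugation is the commutator.

(5) Let $S$ be a commutative $\bK$-algebra.
A point of $G_V(S)$ lies in the kernel exactly when it commutes with $\fg$, which is the first claim.
Such a point commutes with $\mA\otimes S$, where $\mA\subseteq\End(V)$ is the unital associative algebra generated by $\fg$.
The reduced scheme $G_V$ lies in the linear subspace $\mA$, because its generators do.
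So the kernel is central.

(6) By (4), $\Lie(\ker\phi)=\fz$.
If $\fz\subseteq N_p(\fg)$, the curves $e^{t\vx}$ with $\vx\in\fz$ lie in $(\ker\phi)_{\rm red}$,
so $\dim\ker\phi\geq\dim\fz$.
Then $\dim G_\fg\leq\dim\fl-\dim\fz$, which is the rank of $\vd_1\phi$.
If $\fz=0$, then $\ker\phi$ has zero Lie algebra, so it is finite and \'etale.
\end{proof}

The next statement contains \cite[Corollary 6]{RW}. It needs no assumption on $\fl$.

\begin{cor}\label{brick}
The module $V$ is a rational representation of the central extension $G_V$ of $G_\fg$,
with differential equal to $\theta$ on $\fg_0$.
If $\End_\fg(V)=\bK$, it descends to a rational projective representation of $G_\fg$.
\end{cor}
\begin{proof}
The first claim combines parts (1), (3) and (5).
For the second, the group scheme $\ker\phi$ consists of scalars by (5).
Hence $G_V\to\PGL(V)$ factors through $G_V/\ker\phi\cong G_\fg$.
\end{proof}

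\section{Semisimple Groups}\label{s2}
Let $G$ be a simply-connected semisimple group and $\fg=\Lie(G)$.
Fix a maximal torus $T$, root vectors $\ve_\alpha$ from a Chevalley basis, and root subgroups $X_\alpha(t)$.
Let $\fu$ be the span of the positive root vectors. We use three standard facts.
\begin{enumerate}
\item[(a)] A central extension of a connected reductive group by $\Ga$ splits.
Indeed, $\Ga$-torsors over affine varieties are trivial, so the extension is given by a class in
the rational cohomology $H^2(-,\bK)$, which is zero \cite[II.4.11]{Jan}.
\item[(b)] The morphism $\Ad:G\to\Ad(G)$ lifts through any central isogeny $H\to\Ad(G)$ of semisimple groups
\cite[Chapter 18]{Mil}.
\item[(c)] Each nilpotent element of $\fg$ is $G$-conjugate to an element of $\fu$ \cite[14.25, 14.26]{Bor}.
\end{enumerate}
If $p=2$ and $G\neq1$, there are no faithful over-restricted representations, so we take $p$ odd.

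\begin{prop}\label{ss}
Let $p$ be odd, and exclude factors of type $G_2$ if $p=3$.
Then $\theta$ is the differential of a rational representation $\Theta:G\to\GL(V)$.
Moreover, $G_V=\Theta(G)$ and $\fl=\fg_0=\fg$.
In particular, {\rm (R1)--(R6)} hold if $Z(\fg)=0$.
\end{prop}
\begin{proof}
The elements $\ve_\alpha\in N_p(\fg)$ generate $\fg$, so $\fg_0=\fg$. As $p$ is odd, $\fg$ is perfect.
The assumption on $p$ ensures that $\ad(\ve_\alpha)^p=0$ already over $\bZ$, so
$\phi(e^{t\ve_\alpha})=\Ad(X_\alpha(t))$.
Hence the subgroup $H\leq G_V$ generated by all $e^{t\ve_\alpha}$ maps onto $\Ad(G)$ with central kernel.

If $h\in H$ lies over $\Ad(s)$ with $s\in T$, then $he^{t\ve_\alpha}h^{-1}=e^{\alpha(s)t\ve_\alpha}$.
So every generator of $H$ is a commutator, and $H$ is perfect.
The unipotent radical of $H$ lies in $\ker\phi$ and is therefore central.
If it were nontrivial, it would have a quotient $\Ga$, and (a) would give a surjection $H\to\Ga$, which is impossible.
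Thus $H$ is semisimple, and (b) yields an isogeny $\Theta:G\to H$ with $\phi\circ\Theta=\Ad$.

For $\vy\in\fg$, the difference $\vd_1\Theta(\vy)-\vy$ commutes with $\fg$ by Theorem~\ref{main}(4).
It then commutes with the algebra $\mA\supseteq\fl$ generated by $\fg$. Consequently,
$$
\vd_1\Theta([\vy,\vz])=[\vd_1\Theta(\vy),\vd_1\Theta(\vz)]=[\vy,\vd_1\Theta(\vz)]=[\vy,\vz]
\qquad (\vy,\vz\in\fg).
$$
Since $\fg$ is perfect, $\vd_1\Theta=\theta$.

It remains to show that $G_V=H$, for then $\dim\fl=\dim G$ and $\fl=\fg$.
A regular dominant cocharacter of $T$ grades $\End(V)$ via $\Theta$.
By Theorem~\ref{main}(2), $\fl_{>0}=\fg_{>0}=\fu$.
The connected group $U$ generated by all $e^\vx$ with $\vx\in\fu\cap N_p(\fg)$ lies in $1+\End(V)_{>0}$,
so $\Lie(U)\subseteq\fu$.
Its subgroup generated by the $e^{t\ve_\alpha}$ with $\alpha>0$ already has $\fu$ in its Lie algebra.
Comparing dimensions, the two groups coincide, so $U\leq H$.
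By (c), every generator of $G_V$ is $H$-conjugate to an element of $U$.
\end{proof}

\section{Examples}\label{s3}
In this section $p$ is odd, so $p=2m-1$ and $m\geq2$.
We combine two graded associative algebras.
In the first, $B$, there are square-zero elements with sum zero whose exponentials have a nontrivial product.
This is in the spirit of Koblitz's example of an ideal without divided powers \cite[\S3]{BO}.
The action on $B$ alone is not over-restricted, because too many elements are $p$-nilpotent.
Copies of the second algebra, $A$, remove the unwanted elements from $N_p$.

Let $q$ be $p$ or $p^2$, and let $n=2q-1\geq5$.
Write $\sigma_k$ for the $k$-th elementary symmetric polynomial in
$C=\bK[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$, and set
$$
B=C/(\sigma_1),\qquad \overline{B}=C/(\sigma_1,\ldots,\sigma_{q-1}).
$$
These algebras are graded by $\deg x_i=1$, and they coincide if $q=p$.

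\begin{lemma}\label{lemB}
In $B$ we have $\prod_i(1+tx_i)=\sum_k t^{pk}\sigma_{pk}$ and $\sigma_p\neq0$.
In $\overline B$ we have $\prod_i(1+tx_i)=1+t^q\sigma_q$ and $\sigma_q\neq0$.
\end{lemma}
\begin{proof}
In $C$ we have $\prod_i(1+tx_i)=\sum_kt^k\sigma_k$ and $\sigma_j\sigma_k=\binom{j+k}{k}\sigma_{j+k}$.
In particular, $\sigma_k\in(\sigma_1)$ if $p\nmid k$.
For $r\in\{p,q\}$ and $0<k<r$, Lucas' congruence gives
$$
\sigma_{r-1}\sigma_k=0,\qquad \sigma_r\sigma_k=\sigma_{r+k}.
$$
The second identity shows that $\sigma_{q+1},\ldots,\sigma_n$ vanish in $\overline B$.
By the first, $\sigma_{r-1}$ annihilates the ideal $(\sigma_1,\ldots,\sigma_{r-1})$.
But $\sigma_{r-1}\sigma_r=\sigma_{2r-1}\neq0$ in $C$, so $\sigma_r$ is not in this ideal.
\end{proof}

The second algebra is a truncated loop algebra with its principal grading.
Let $M=M_m(\bK)$, with matrix units $E_{ij}$. Inside $M_m(\bK[s]/(s^3))$ put
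$$
X=E_{12}+E_{23}+\cdots+E_{m-1,m},\qquad Y=sE_{m1}.
$$
The subspace $s^2\bK[X]$ is an ideal of the subalgebra $\bK[X]+sM+s^2M$. Define
$$
A=(\bK[X]+sM+s^2M)\,/\,s^2\bK[X],\qquad \deg (s^kE_{ij})=km+j-i.
$$
Both $X$ and $Y$ have degree $1$. Consider the subspaces of $A$
$$
\fr=\{sP+s^2Q\mid P,Q\in M,\ \tr(X^kP)=0 \mbox{ for all } k\geq0\},\qquad
\fk=\bK X\oplus\bK Y\oplus\fr .
$$
The space $\fr$ is graded, with degrees between $2$ and $3m-1<2p$.
Since $\tr(X^k[X,P])=0$ for all $P\in M$, we have $[\fk,\fk]\subseteq\fr$.

\begin{lemma}\label{lemA}
The following hold in $A$.
\begin{enumerate}
\item Let $\vy=aX+bY+\vr$ with $a,b\in\bK$ and $\vr\in\fr$. Then $\vy^p\in\fr$.
If $ab\neq0$, then $\vy^p\neq0$. If $ab=0$, then $\vy^m=0$.
\item An element of $\fr$ of degree $p$ that commutes with $X$ and $Y$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Represent $\vy$ by a matrix $aX+sP+s^2Q$.
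Then $\tr(X^kP)$ is $b$ for $k=m-1$ and $0$ otherwise.
The adjugate of $\xi-aX$ is $\sum_{k<m}\xi^{m-1-k}a^kX^k$.
So the characteristic polynomial of our matrix is, modulo $s^2$,
$$
\xi^m-s\sum_{k<m}\xi^{m-1-k}a^k\tr(X^kP)=\xi^m-a^{m-1}bs .
$$
By the Cayley-Hamilton theorem, its $m$-th power lies in $a^{m-1}bs+s^2\bK[X]$.
Hence $\vy^m=a^{m-1}bs$ in $A$, and
$$
\vy^p=\vy^m\vy^{m-1}\in a^{p-1}b\,sX^{m-1}+s^2M.
$$
All three claims follow, because $sX^{m-1}$ belongs to $\fr$ and not to $s^2M$.

(2) An element of degree $p$ has the form $\vz=csE_{1m}+s^2\sum_{i<m}c_iE_{i+1,i}$. We compute
$$
[Y,\vz]=cs^2(E_{mm}-E_{11}),\qquad
[X,\vz]=s^2\diag(c_1,c_2-c_1,\ldots,c_{m-1}-c_{m-2},-c_{m-1}).
$$
Both diagonal matrices have trace zero.
Such a matrix lies in $\bK[X]$ only if it is scalar, and then it is zero since $p\nmid m$.
So $c$ and all $c_i$ vanish.
\end{proof}

We now glue the two algebras, reading indices modulo $n$.
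Let $B_1$ be the span of the $x_i$ in $B$. It has dimension $n-1$ and carries the well-defined linear forms
$$
d_i\Big(\sum_k t_kx_k\Big)=t_i-t_{i+1}.
$$
Let $\Omega$ be the set of pairs $(i,j)$ with $1\leq i<j\leq n$ and $j-i\not\equiv\pm1 \pmod n$.
In the graded algebra $\mR=B\times A^\Omega$ define
$$
\widehat u=\Big(u,\ \big(d_i(u)X+d_j(u)Y\big)_{(i,j)\in\Omega}\Big)\quad (u\in B_1),\qquad
\fn=\{\widehat u+\vr\mid u\in B_1,\ \vr\in\fr^\Omega\}.
$$

\begin{lemma}\label{lemN}
The following hold in $\mR$.
\begin{enumerate}
\item Commutators and $p$-th powers of elements of $\fn$ lie in $\fr^\Omega$.
Thus $\fn$ is a graded restricted Lie subalgebra.
\item An element $\vy=\widehat u+\vr$ of $\fn$ satisfies $\vy^p=0$ if and only if $u\in\bK x_k$ for some $k$.
In this case $\vy^m=0$. In particular, $N_p(\fn)$ spans $\fn$.
\item The product $\gamma(t)=e^{t\widehat x_1}e^{t\widehat x_2}\cdots e^{t\widehat x_n}$
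equals $\big(\sum_kt^{pk}\sigma_{pk},\,1\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The algebra $B$ is commutative, and $u^p=0$ for $u\in B_1$.
In the other components use $[\fk,\fk]\subseteq\fr$ and Lemma~\ref{lemA}(1).

(2) By Lemma~\ref{lemA}(1), $\vy^p=0$ if and only if $d_i(u)d_j(u)=0$ for all $(i,j)\in\Omega$.
This says that the indices $i$ with $d_i(u)\neq0$ are pairwise adjacent modulo $n$.
As $n>3$, it means that they all lie in one set $\{k-1,k\}$.
Equivalently, the $t_i$ with $i\neq k$ are all equal, that is, $u\in\bK x_k$.
In that case $u^2=0$, and the other components of $\vy^m$ vanish by Lemma~\ref{lemA}(1).

(3) The $B$-component is given by Lemma~\ref{lemB}.
The $(i,j)$-component of $\widehat x_k$ is $X$, $-X$, $Y$, $-Y$ for the four distinct indices
$k=i,\,i+1,\,j,\,j+1$ respectively, and it is zero for all other $k$.
So the $(i,j)$-component of $\gamma(t)$ is $e^{tX}e^{-tX}e^{tY}e^{-tY}$ if $j<n$,
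and $e^{-tY}e^{tX}e^{-tX}e^{tY}$ if $j=n$. Both products equal $1$.
\end{proof}

\begin{theorem}\label{counter}
In every odd characteristic there are faithful over-restricted finite-dimensional representations
of restricted Lie algebras of each of the following kinds.
\begin{enumerate}
\item The centre $Z(\fg)$ is zero, yet $\dim G_V>\dim\fg_0$ and $\ker\phi$ contains a subgroup $\Ga$.
Thus {\rm (R2)}, {\rm (R3)}, {\rm (R6)} and the kernel formula in {\rm (R4)} fail.
\item The differential $\vd_1\phi$ is not surjective. Thus the other half of {\rm (R4)} fails.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $q=p$, and let $\mR$ act on $V=\mR$ by left multiplication.
Let $D\in\gl(V)$ multiply the component of degree $k$ by $k$.
Then $D^p=D$, and $[D,\vy]=k\vy$ for $\vy\in\mR$ of degree $k$. Put
$$
\fg=\bK D\oplus\fn\subseteq\gl(V).
$$
Jacobson's formula gives $(\lambda D+\vy)^p\in\lambda^pD+\fn$ for $\vy\in\fn$.
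So $\fg$ is restricted and $N_p(\fg)=N_p(\fn)$.
By Lemma~\ref{lemN}(2), $V$ is over-restricted and $\fg_0=\fn$.

Suppose that $\lambda D+\vy$ is central in $\fg$.
The degrees occurring in $\fn$ lie strictly between $0$ and $2p$.
So $[D,\vy]=0$ forces $\vy$ to be an element of $\fr^\Omega$ of degree $p$.
In the equation $\lambda\widehat x_k+[\vy,\widehat x_k]=0$ the two terms have different degrees.
Hence $\lambda=0$ and $\vy$ commutes with every $\widehat x_k$.
Each component of $\vy$ then commutes with $X$ and $Y$, and $\vy=0$ by Lemma~\ref{lemA}(2).
Thus $Z(\fg)=0$.

Let $\vz=(\sigma_p,0)\in\mR$, which is nonzero by Lemma~\ref{lemB}.
Since $n<2p$, Lemma~\ref{lemN}(3) reads
$$
e^{t\widehat x_1}e^{t\widehat x_2}\cdots e^{t\widehat x_n}=1+t^p\vz .
$$
Every element of $\bK$ is a $p$-th power, so $G_V$ contains the whole line $1+\bK\vz\cong\Ga$.
Therefore $\vz\in\fl$.
However, $\vz\notin\fn$, because the $B$-components of elements of $\fn$ have degree $1$.
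As $\fn\subseteq\fl$, we obtain $\dim G_V>\dim\fg_0$.
Finally, $\vz$ is central in $\mR$ and has degree $p$, so it commutes with $\fg$.
The line $1+\bK\vz$ thus lies in $\ker\phi$, and $\vz\in\ker\vd_1\phi$.

(2) Take $q=p^2$, and let the algebra $V=\mR\times M_2(\overline B)$ act on itself by left multiplication.
Let $\fg$ consist of the pairs
$$
(\widehat u+\vr,\ w),\qquad w=\begin{pmatrix}u&\nu\\0&-u\end{pmatrix},\qquad
u\in B_1,\ \vr\in\fr^\Omega,\ \nu\in\overline B .
$$
Here $w^2=u^2$, and commutators and $p$-th powers of such matrices lie in $\overline BE_{12}$.
By Lemma~\ref{lemN}, $\fg$ is restricted, $N_p(\fg)$ is defined by the condition $u\in\bigcup_k\bK x_k$,
and $V$ is over-restricted.

Let $\beta:G_V\to B^\times$ be the projection.
The exponential of an element of $N_p(\fg)$ has $B$-component $1+u$ and last component $1+w$,
whose diagonal entries are $1+u$ and $(1+u)^{-1}$.
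It follows that $g\in G_V$ acts on $\overline BE_{12}\subseteq\fg$ as multiplication by $\beta(g)^2$.
So $\vd_1\phi(\vy)$ acts there as multiplication by $2\,\vd_1\beta(\vy)$.

The group $\beta(G_V)=\{\prod_k(1+t_kx_k)\mid t_k\in\bK\}$ has dimension at most $n$.
Its Lie algebra contains $B_1$.
It also contains $\sigma_p$, the tangent vector at $0$ of the curve $\tau\mapsto\sum_k\tau^k\sigma_{pk}$ from Lemma~\ref{lemB}.
So this Lie algebra is exactly $B_1\oplus\bK\sigma_p$.
Since $\sigma_p=0$ in $\overline B$, every operator in the image of $\vd_1\phi$ sends $E_{12}$ into $B_1E_{12}$.

Now multiply the exponentials of the elements $t\,(\widehat x_k,\diag(x_k,-x_k))$ for $k=1,\ldots,n$.
By Lemmas~\ref{lemB} and~\ref{lemN}(3), the result is
$$
\big(\gamma(t),\ \diag(1+t^q\sigma_q,\,1-t^q\sigma_q)\big)\in G_V,
$$
and $\gamma(t)$ is central in $\mR$.
As $\sigma_q^2=0$, this element acts on $\fg$ as $1+t^q\delta$,
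where $\delta(\widehat u+\vr,w)=(0,2\sigma_q\nu E_{12})$.
Hence $1+\bK\delta\subseteq G_\fg$ and $\delta\in\Lie(G_\fg)$.
But $\delta(E_{12})=2\sigma_qE_{12}$, and $\sigma_q$ is nonzero of degree $q>1$.
So $\delta$ is not in the image of $\vd_1\phi$.
\end{proof}

\section{Conclusion}\label{s4}
Every assertion of \cite[Theorem 4]{RW} is now either proved or refuted.
Assertions (R1) and (R5), and the fact that $\fg_0$ is restricted, hold in general
and follow directly from Lemma~\ref{conj}.
The isomorphism in (R2), assertion (R3), both halves of (R4), and (R6) are false in every odd characteristic.

When $Z(\fg)=0$, the only obstruction is the trivial $G_V$-module $\fl/\fg_0$.
It vanishes if $\fl$ is perfect, in the setting of Proposition~\ref{ss},
and, by Nori's theorem, if $p$ is large compared with $\dim V$.
Our examples rely on nilpotent elements of $\fg$ that lie outside $N_p(\fg)$.
We do not know whether $\fl=\fg_0$ must hold when there are no such elements.

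\section{Appendix: Polynomial Maps of Small Degree}\label{s5}
The inclusion $\fl\subseteq\fg_0$ is deduced in \cite{RW} from \cite[Theorem 17]{RW}.
According to that statement, a polynomial map of degree less than $p$ in each variable
is generically smooth onto the closure of its image.
This fails in every positive characteristic.

\begin{prop}
For odd $p$, let $F(x,y)=(x^2y,\,xy^m)$. For $p=2$, let $F(x,y,z)=(xy,\,yz,\,zx)$.
Then $F$ is dominant and has degree less than $p$ in each variable, but its differential is nowhere surjective.
\end{prop}
\begin{proof}
The bound on the degrees is clear.
The integer matrix of exponents has determinant $p\neq0$, so the components of $F$ are algebraically independent
and $F$ is dominant.
The Jacobian determinant is $p\,x^2y^m$ or $2xyz$ respectively, which is zero in $\bK$.
\end{proof}

\end{document}
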